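\documentclass{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}_R}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[A short proof of the Julia set criterion for gaps]{A short proof of the Julia set criterion for spectral gaps on symmetric finitely ramified fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80; Secondary 35P05, 37F10}
\keywords{Laplacian, fractal, spectral gaps, Julia set, Schur complement}

\begin{abstract}
Hare, Steinhurst, Teplyaev and Zhou proved that the Laplacian on a fully symmetric finitely ramified fractal with regular harmonic structure has spectral gaps exactly when the Julia set of its spectral decimation function is totally disconnected. We give a short self-contained proof. One Schur complement computation treats both the approximating graphs and the fractal itself. A lower limit of sets that ignores exceptional values then expresses the large-scale shape of the spectrum as a preimage of the Julia set.
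\end{abstract}
\maketitle

\section{Introduction}

The eigenvalues $\lambda_k$ of a Laplacian on a compact manifold satisfy $\lambda_{k+1}/\lambda_k\to1$, by Weyl's law. On a fractal this can fail, and the spectrum is then said to have gaps. The Sierpinski gasket \cite{FS}, the Vicsek sets \cite{ZhVS} and the $3N$-gaskets \cite{Kel} behave in this way. Strichartz \cite{St} showed that gaps, combined with heat kernel bounds, improve the convergence of Fourier series.

We consider fully symmetric finitely ramified fractals, with either Neumann or Dirichlet boundary conditions. Their Laplacian $\Delta$ is a limit of rescaled graph Laplacians $c^n\Delta_n$. The spectra $\sigma_n$ of the operators $\Delta_n$ are linked by a rational function $R$, the spectral decimation function, whose Julia set we denote by $\J$. Definitions are given in Section~\ref{sec:prelim}.

For a sequence of sets $X_n\subset\C$, put
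\begin{equation}\label{eq:L}
\Li(X_n)=\bigl\{z\in\C:\ \operatorname{dist}(z,X_n\setminus\{z\})\to0\text{ as }n\to\infty\bigr\}.
\end{equation}
Thus $z\in\Li(X_n)$ when each punctured neighborhood of $z$ meets $X_n$ for all large $n$. Our first theorem computes this limit for the spectra of the graphs and for the rescaled spectrum of the fractal.

\begin{theorem}\label{thm:limit}
Let $K$ be a fully symmetric finitely ramified self-similar set with equal resistance weights and regular harmonic structure. Then there is a function $P$, meromorphic in $\C$ and real on the real axis, such that $P(t)=t+O(t^2)$ at $0$ and
\[
\Li(\sigma_n)=\J\subset[0,2],\qquad \Li\bigl(c^{-n}\sigma(\Delta)\bigr)=P^{-1}(\J).
\]
\end{theorem}

Sufficient conditions for gaps in terms of $R$ were found by Zhou \cite{ZhGaps}. The following characterization is the main theorem of Hare, Steinhurst, Teplyaev and Zhou \cite[Theorem~2]{HSTZ}. It follows quickly from Theorem~\ref{thm:limit}, because the absence of gaps means that $\Li(c^{-n}\sigma(\Delta))=[0,\infty)$.

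\begin{theorem}[\cite{HSTZ}]\label{thm:gaps}
For $K$ as in Theorem~\ref{thm:limit}, the spectrum of $\Delta$ has gaps if and only if $\J$ is totally disconnected.
\end{theorem}

The proof in \cite{HSTZ} has three main inputs. The first is a description of all eigenvalues of $\Delta$ as limits of graph eigenvalues, which rests on an extension of a theorem of Shima \cite{Sh} and on the multiplicity formulas of \cite{Baj}. The second is the theorem of Malozemov and Teplyaev on the spectrum of an infinite self-similar graph \cite[Theorem~5.8]{MT}. The third is a lemma on real Julia sets, derived from the classification of Fatou components. We use none of these, and we never have to decide which exceptional values are eigenvalues or to follow a gap along an inverse orbit. We take as known only the construction of $\Delta$ and the three textbook facts about Julia sets stated in Subsection~\ref{sub:julia}.

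Several of the ideas come from earlier work. For graphs, Lemma~\ref{lem:dec} is the usual spectral decimation \cite{FS,Sh,MT,Baj}. For the fractal, it is an analogue of von Below's formula for metric graphs \cite{vB} and of results on Sierpinski fractafolds \cite{St03,ST}; the set $P^{-1}(\J)$ occurs in \cite{ST} in the spectrum of an infinite gasket. The meromorphic boundary form in the proof of the lemma was used by Sabot \cite{Sa}. The identification of an invariant spectral set with $\J$ follows the pattern of \cite{MT} and \cite{CT}, and \cite{MT} already exploits the accumulation of the spectrum at $0$. The simplification comes from applying one lemma to both the graphs and the fractal, and from the variant \eqref{eq:L} of Kuratowski's lower limit, which makes the decimation relations exact.

\section{Preliminary background}\label{sec:prelim}

\subsection{Fully symmetric fractals and their graphs}

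We work with the class of fractals of \cite[Definition~1]{HSTZ}.

\begin{definition}\label{def:K}
Let $K$ be a compact connected metric space with more than one point, and let $\psi_1,\dots,\psi_N\colon K\to K$ be injective contractions whose images cover $K$. We call $K$ a \emph{fully symmetric finitely ramified self-similar set} if there are a finite set $V_0\subset K$ and a group $\mathfrak G$ of isometries of $K$ such that:
\begin{enumerate}
\item $\psi_j(K)\cap\psi_k(K)=\psi_j(V_0)\cap\psi_k(V_0)$ whenever $j\ne k$;
\item $\psi_j$ fixes every point of $V_0\cap\psi_j(K)$;
\item $\mathfrak G$ acts doubly transitively on $V_0$ and permutes the maps $\psi_j$ by conjugation.
\end{enumerate}
\end{definition}

For a word $w=w_1\dots w_n$ put $\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_n}$. The set $\psi_w(K)$ is an \emph{$n$-cell}, the points of $\psi_w(V_0)$ are its \emph{vertices}, and $V_n$ is the set of vertices of all $n$-cells. By (1), (2) and induction, $V_n\subset V_{n+1}$, and distinct $n$-cells meet only in common vertices.

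The graph $G_n$ on $V_n$ is the union of the complete graphs on the sets $\psi_w(V_0)$, $|w|=n$. Since all cells carry equal weight, an edge is counted once for each cell that contributes it. This graph is connected because $K$ is, and $\mathfrak G$ acts on it by automorphisms. Its probabilistic Laplacian is
\[
\Delta_nf(x)=\frac1{\deg_n x}\sum_{y\sim x}\bigl(f(x)-f(y)\bigr).
\]
In the Neumann case $\sigma_n$ is the spectrum of this matrix. In the Dirichlet case we first delete the rows and columns indexed by $V_0$. In both cases $\sigma_n\subset[0,2]$.

A contraction has only one fixed point, so by (2) no edge of $G_1$ joins two points of $V_0$. Listing $V_0$ first, we therefore have $\Delta_1=\left(\begin{smallmatrix}I&B\\ C&D\end{smallmatrix}\right)$. The \emph{spectral decimation function} $R$ is defined through the Schur complement
\begin{equation}\label{eq:schur}
S(z):=(1-z)I-B(D-z)^{-1}C=\phi(z)\bigl(\Delta_0-R(z)\bigr),
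\end{equation}
where $\phi\not\equiv0$ and $R$ are scalar rational functions. They are unique because $\Delta_0$ and $I$ are linearly independent. Their existence is reproved in Corollary~\ref{cor:R}.

\subsection{Resistance forms and the Laplacian on $K$}

Let $\mu_0$ be the uniform probability measure on $V_0$, and let $\E_0(f,g)=\int(\Delta_0f)g\,d\mu_0$. On the space $\F_n$ of functions on $V_n$ define
\[
\E_n(u,v)=r^{-n}\sum_{|w|=n}\E_0(u\circ\psi_w,v\circ\psi_w),\qquad
\mu_n=N^{-n}\sum_{|w|=n}\mu_0\circ\psi_w^{-1}.
\]
The resistance weight $r>0$ is the number for which $\E_0(f,f)$ is the minimum of $\E_1(u,u)$ over all extensions $u$ of a real function $f$. It exists by double transitivity. The harmonic structure is \emph{regular} if $r<1$, which we assume. With $c=N/r>1$ we have
\[
\E_n(u,v)=c^n\int(\Delta_nu)v\,d\mu_n .
\]

The energies $\E_n(u,u)$ increase to a limit $\E_\infty(u,u)$. Let $\F_\infty$ consist of the continuous functions on $K$ for which this limit is finite, and let $\mu_\infty$ be the self-similar probability measure with equal weights. For $0\le m\le\infty$ let $\F_m^0=\{u\in\F_m:u|_{V_0}=0\}$. We extend all forms bilinearly to complex functions and put
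\[
Q_m^t(u,v)=\E_m(u,v)-t\int uv\,d\mu_m,\qquad t\in\C .
\]
These forms are $\mathfrak G$-invariant. Directly from the definitions, $u\in\F_{n+m}$ if and only if $u\circ\psi_w\in\F_m$ for all $|w|=n$, and
\begin{equation}\label{eq:scale}
Q_{n+m}^{c^nt}(u,v)=r^{-n}\sum_{|w|=n}Q_m^t(u\circ\psi_w,v\circ\psi_w).
\end{equation}
Here $n$ is finite, and $n+\infty=\infty$.

We need two facts from the standard construction of the Laplacian \cite{Ki2,Ki3}, which is also the starting point of \cite[Section~2.4]{HSTZ}.
\begin{itemize}
\item[(a)] For $m\le\infty$, each $f\in\F_0$ has a harmonic extension $h\in\F_m$, which satisfies $\E_m(h,v)=\E_0(f,v|_{V_0})$ for all $v\in\F_m$.
\item[(b)] On either of the domains $\F_\infty$ and $\F_\infty^0$, the form $\E_\infty$ is the closed form of a nonnegative self-adjoint operator in $L^2(\mu_\infty)$ with compact resolvent.
\end{itemize}
The operators in (b) are the Neumann and Dirichlet Laplacians $\Delta$, the self-adjoint realizations of $\lim c^n\Delta_n$.

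Regularity is used only in (a) and (b), and we recall how. Since $G_1$ is connected, the oscillation of $u$ on $\psi_w(V_1)$ is at most $\mathrm{const}\cdot r^{|w|/2}\E_\infty(u,u)^{1/2}$. Summing a geometric series gives a bound of the same form on $\psi_w(\bigcup_nV_n)$. Hence the function obtained by minimizing the energy level by level extends continuously to $K$, which gives (a). The same bound and the Arzel\`a--Ascoli theorem give the compactness in (b).

For $m\le\infty$, call $u\neq0$ an \emph{eigenfunction of $\E_m$} with eigenvalue $t$ if $Q_m^t(u,v)=0$ for all $v$. Here $u$ and $v$ are taken from $\F_m$ in the Neumann case and from $\F_m^0$ in the Dirichlet case. The set $\Sigma_m$ of these eigenvalues is $c^m\sigma_m$ for finite $m$, and $\Sigma_\infty=\sigma(\Delta)$.

\subsection{Spectral decimation for the graphs and for $K$}

If each cell of $G_n$ is filled with a copy of $G_1$, the result is $G_{n+1}$. If it is filled with a copy of $K$, the result is $K$. The next lemma covers both operations. A subset of $\C$ is \emph{locally finite} if it has no accumulation point in $\C$.

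\begin{lemma}\label{lem:dec}
Let $m=1$ or $m=\infty$. There are a locally finite set $E_m$, not containing $0$, and a function $F_m$, meromorphic in $\C$ and real on the real axis, such that $F_m(t)=t+O(t^2)$ at $0$ and
\[
c^nt\in\Sigma_{n+m}\iff F_m(t)\in\sigma_n\qquad(n\ge0,\ t\notin E_m).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: one cell.} Let $T$ be the self-adjoint operator of the form $\E_m$ on $\F_m^0$, acting in $L^2$ of the restriction of $\mu_m$ to the complement of $V_0$. Its spectrum is locally finite and its resolvent is meromorphic. Also $0\notin\sigma(T)$, since only constants have zero energy. For $t\notin\sigma(T)$ and $f\in\F_0$ with harmonic extension $h$, put
\[
H_tf=h+t(T-t)^{-1}h .
\]
This is the unique extension of $f$ in $\F_m$ such that $Q_m^t(H_tf,v)=0$ for all $v\in\F_m^0$.

It follows that for $v\in\F_m$ the number $Q_m^t(H_tf,v)$ depends only on $f$ and $g=v|_{V_0}$. Taking $v=H_0g$ and using (a), we find that it equals
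\[
\E_0(f,g)-t\int(H_tf)(H_0g)\,d\mu_m .
\]
This bilinear form on $\F_0$ is meromorphic in $t$ and real for real $t$. It is $\mathfrak G$-invariant by the uniqueness of $H_tf$. By double transitivity its matrix is constant on the diagonal and constant off the diagonal, so the form can be written as
\[
a(t)\,\E_0(f,g)-b(t)\int fg\,d\mu_0
\]
with $a,b$ meromorphic and real on the real axis. Setting $t=0$ gives $a(0)=1$. Setting $f=g=1$ gives $b(t)=t\int H_t1\,d\mu_m=t+O(t^2)$. We define $F_m=b/a$ and $E_m=\sigma(T)\cup\{a=0\}$. Then for $t\notin E_m$,
\begin{equation}\label{eq:cell}
Q_m^t(H_tf,v)=a(t)\,Q_0^{F_m(t)}(f,v|_{V_0})\qquad(f\in\F_0,\ v\in\F_m).
\end{equation}

\emph{Step 2: summing over cells.} Fix $t\notin E_m$. Since $n$-cells meet only in common vertices, each $f\in\F_n$ has an extension $Uf\in\F_{n+m}$ given by $(Uf)\circ\psi_w=H_t(f\circ\psi_w)$ for $|w|=n$. Summing \eqref{eq:cell} over the cells and applying \eqref{eq:scale} to both sides, we get
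\[
Q_{n+m}^{c^nt}(Uf,v)=a(t)\,Q_n^{c^nF_m(t)}(f,v|_{V_n})\qquad(v\in\F_{n+m}).
\]
Here $a(t)\ne0$, every function on $V_n$ is the restriction of some $v$, and neither extension nor restriction changes the values on $V_0$. So, for either boundary condition, $Uf$ is an eigenfunction of $\E_{n+m}$ with eigenvalue $c^nt$ if and only if $f$ is an eigenfunction of $\E_n$ with eigenvalue $c^nF_m(t)$.

It remains to see that every eigenfunction $u$ of $\E_{n+m}$ with eigenvalue $c^nt$ has the form $Uf$. Given $|w|=n$ and $v\in\F_m^0$, test $u$ against the function that equals $v\circ\psi_w^{-1}$ in the cell $\psi_w(K)$ and vanishes elsewhere. By \eqref{eq:scale}, $Q_m^t(u\circ\psi_w,v)=0$. The uniqueness in Step~1 now gives $u=U(u|_{V_n})$.
\end{proof}

\begin{corollary}\label{cor:R}
Formula \eqref{eq:schur} holds with $R(z)=F_1(cz)$. The function $R$ has degree at least $2$, a repelling fixed point at $0$, and an attracting fixed point at $\infty$.
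\end{corollary}

\begin{proof}
Take $m=1$ and $t=cz$. The function $(\Delta_1-z)H_{cz}f$ vanishes off $V_0$, and hence equals $S(z)f$ on $V_0$. By symmetry the restriction of $\mu_1$ to $V_0$ is $\kappa\mu_0$ for some $\kappa>0$. Thus \eqref{eq:cell} reads
\[
c\kappa\,S(z)=a(cz)\bigl(\Delta_0-F_1(cz)\bigr),
\]
which is \eqref{eq:schur}. In particular $R(0)=0$ and $R'(0)=c>1$. As $z\to\infty$, the off-diagonal entries of \eqref{eq:schur} give $\phi(z)=O(1/|z|)$, and the diagonal entries give $\phi(z)(1-R(z))=1-z+O(1/|z|)$. Therefore $|R(z)|\ge\mathrm{const}\cdot|z|^2$ for large $|z|$.
\end{proof}

From now on $P=F_\infty$. The two cases of Lemma~\ref{lem:dec} say that for all $n\ge0$,
\begin{align}
z\in\sigma_{n+1}&\iff R(z)\in\sigma_n &&(z\notin c^{-1}E_1),\label{eq:R}\\
t\in c^{-n}\sigma(\Delta)&\iff P(t)\in\sigma_n &&(t\notin E_\infty).\label{eq:P}
\end{align}

\subsection{The Julia set as a limit of spectra}\label{sub:julia}

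The set $\Li(X_n)$ is closed, since a punctured open neighborhood of one of its accumulation points is a neighborhood of one of its points. It is also unchanged by a shift of the index $n$. The following property removes the exceptional sets from \eqref{eq:R} and \eqref{eq:P}.

\begin{lemma}\label{lem:L}
Let $F$ be meromorphic and nonconstant in $\C$, let $E$ be locally finite, and let $X_n\subset\C$ and $Y_n\subset[0,2]$. Suppose that $X_n$ and $F^{-1}(Y_n)$ coincide outside $E$ for every $n$. Then $\Li(X_n)=F^{-1}(\Li(Y_n))$.
\end{lemma}

\begin{proof}
Fix $z\in\C$. A sufficiently small punctured disc $W$ centered at $z$ avoids $E$, so $W$ meets $X_n$ if and only if $F(W)$ meets $Y_n$. If $z$ is a pole, this shows that $z$ belongs to neither side. Otherwise, since $F$ is open and $z$ is an isolated preimage of $F(z)$, the sets $F(W)$ form a base of punctured neighborhoods of $F(z)$. Hence $z\in\Li(X_n)$ if and only if $F(z)\in\Li(Y_n)$.
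\end{proof}

Recall that $\J$ is the complement of the largest open subset of the Riemann sphere on which the iterates $R^n$ form a normal family. For any rational map $R$ of degree at least $2$ the following hold \cite[Lemmas~4.3 and~4.6, Corollary~4.13]{Mi}:
\begin{itemize}
\item $z\in\J$ if and only if $R(z)\in\J$;
\item repelling fixed points belong to $\J$;
\item the iterated preimages of any point of $\J$ are dense in $\J$.
\end{itemize}
By Corollary~\ref{cor:R}, therefore,
\begin{equation}\label{eq:J}
\J=\overline{\textstyle\bigcup_{k\ge0}R^{-k}(0)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Put $L=\Li(\sigma_n)\subset[0,2]$ and $\Lambda=\Li(c^{-n}\sigma(\Delta))$. Since $R(\infty)=\infty$, Lemma~\ref{lem:L} turns \eqref{eq:R} and \eqref{eq:P} into
\[
L=R^{-1}(L),\qquad \Lambda=P^{-1}(L).
\]
It remains to prove that $L=\J$.

If $\lambda$ is a positive eigenvalue of $\Delta$, the nonzero numbers $c^{-n}\lambda$ tend to $0$. Hence $0\in\Lambda$, and so $0=P(0)\in L$. As $L$ is closed and $R^{-1}(L)=L$, formula \eqref{eq:J} gives $\J\subset L$.

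In particular $\J\subset[0,2]$, so the complement $\Omega$ of $\J$ in the sphere is connected. The iterates $R^n$ are normal on $\Omega$ and tend to $\infty$ near $\infty$. By the identity theorem they tend to $\infty$ throughout $\Omega$. The orbit of a point of $L$ stays in the bounded set $L$, so no such point lies in $\Omega$. Thus $L\subset\J$.
\end{proof}

\section{Gaps in the spectrum}

Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $\Delta$, which tend to infinity by (b). We keep the notation $\Lambda=\Li(c^{-n}\sigma(\Delta))$. Clearly $\Lambda\subset[0,\infty)$, and shifting the index shows that $c\Lambda=\Lambda$.

\begin{definition}
The spectrum of $\Delta$ \emph{has gaps} if $\limsup_{k\to\infty}\lambda_{k+1}/\lambda_k>1$.
\end{definition}

\begin{lemma}\label{lem:gaps}
The spectrum of $\Delta$ has no gaps if and only if $\Lambda=[0,\infty)$.
\end{lemma}

\begin{proof}
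Suppose that $\lambda_{k+1}/\lambda_k\to1$, and let $0<x<y$. For all large $n$ the first eigenvalue exceeding $c^nx$ is less than $c^ny$, so $(x,y)$ meets $c^{-n}\sigma(\Delta)$. Hence $\Lambda=[0,\infty)$.

Suppose instead that $\lambda_{k+1}>\rho\lambda_k>0$ for some $\rho>1$ and infinitely many $k$. For these $k$ choose integers $n_k$ with $c^{-n_k}\lambda_k\in[1,c)$. Then $n_k\to\infty$, and along a subsequence $c^{-n_k}\lambda_k$ tends to some $x\ge1$. Along this subsequence each compact subset of $(x,\rho x)$ is eventually disjoint from $c^{-n_k}\sigma(\Delta)$. Hence $\Lambda$ misses $(x,\rho x)$.
\end{proof}

We can now prove Theorem~\ref{thm:gaps}.

\begin{thm}
For $K$ as in Theorem~\ref{thm:limit}, the spectrum of $\Delta$ has gaps if and only if $\J$ is totally disconnected.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:limit}, $\Lambda=P^{-1}(\J)$. If there are no gaps, then $\Lambda=[0,\infty)$, so $\J$ contains the connected set $P([0,\infty))$. This set has more than one point because $P'(0)=1$. Thus $\J$ is not totally disconnected.

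Conversely, suppose that $\J$ is not totally disconnected. Being a subset of $[0,2]$, it contains a nonempty open interval $I$. By \eqref{eq:J}, $0\in R^k(I)$ for some $k$. The set $R^k(I)\subset\J$ is connected and is not a single point, so $\J\supset[0,\epsilon]$ for some $\epsilon>0$. Since $P$ is real on the real axis and $P(t)=t+O(t^2)$, it follows that $\Lambda\supset[0,\delta]$ for some $\delta>0$. Now $c\Lambda=\Lambda$ gives $\Lambda=[0,\infty)$, and by Lemma~\ref{lem:gaps} there are no gaps.
\end{proof}

\begin{remark}
The limit formula for eigenvalues in \cite[Theorem~1]{HSTZ} was not needed above, but it follows from Lemma~\ref{lem:dec}. Let $\lambda_k^{(n)}$ be the $k$-th point of $\sigma_n$, counted with multiplicity. The map $U$ is an isomorphism of eigenspaces, and $F_1$ and $F_\infty$ are increasing on an interval $[0,\delta]$ that avoids $E_1\cup E_\infty$. Hence for each $k$ and all large $n$,
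\[
\lambda_k^{(n)}=P(c^{-n}\lambda_k)=R\bigl(\lambda_k^{(n+1)}\bigr).
\]
In particular $c^n\lambda_k^{(n)}\to\lambda_k$. The identity theorem also gives $P(ct)=R(P(t))$, so $P$ is the Poincar\'e function of $R$, whose role in spectral decimation is studied in \cite{DGV}. For the unit interval, $R(z)=2z(2-z)$, $P(t)=1-\cos\sqrt{2t}$ and $\J=[0,2]$, and indeed $P^{-1}(\J)=[0,\infty)$.
\end{remark}

\end{document}
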